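# Resonance and web structure in the ultra-discrete two-dimensional Toda lattice: asymptotic solitons, vertical packets and holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly the far field of the ultra-discrete two-dimensional Toda lattice for all solutions obtained from totally nonnegative Casorati determinants with distinct spectral parameters. At each end it consists of oblique line solitons and one vertical packet. For the Hankel solutions, this gives a necessary and sufficient condition for the soliton count conjectured by Maruno and Biondini. We also show that the webs are ladders of monotone curves joined by vertical rungs, and we count their holes. For the Hankel solutions these counts are numbers of planar $k$-sets.

## 1. Introduction

Ultra-discretization turns a discrete soliton equation into a cellular automaton [1]. For the two-dimensional Toda lattice (2DTL), such an automaton and its ordinary solitons were obtained in Ref. [2]; see also Ref. [3]. Soliton equations in two space dimensions also have resonant solutions, whose line solitons form webs. For the Kadomtsev–Petviashvili (KP) equation, the fully resonant webs were analysed in Ref. [4], the asymptotic solitons of general Wronskians in Ref. [5], and the interaction patterns in Ref. [6].

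Maruno and Biondini [7] found webs in the 2DTL and in its discrete and ultra-discrete analogues. In the first two systems they proved that an $N\times N$ Hankel determinant with $M$ phases has $M-N$ solitons at one end and $N$ at the other. They conjectured the same for the automaton. They observed that arms can disappear there and that extra vertical lines can appear, and they proposed to count the vertical lines at each end as one soliton. The characterization of these effects was left open, as were the interaction patterns and the partially resonant solutions. The semi-continuous 2DTL has since been treated for general totally nonnegative determinants [8, 9]. Those results use a strictly convex spectral curve. In the automaton this curve becomes a broken line, and to our knowledge no asymptotic theorem was available.

Here we treat these problems for the automaton. Theorem 3.3 gives the exact far field of the totally nonnegative solutions, partially resonant ones included. Corollary 3.4 decides the conjecture for all parameter values; in particular, it fails whenever $|M-2N|\ge2$. Theorems 4.3 and 4.4 describe the interior of the web and give sharp bounds on the numbers of vertical solitons and holes. Theorem 5.1 computes these numbers for the Hankel solutions. It shows that, if vertical lines are counted separately, the number of solitons can grow faster than linearly in $M$.

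## 2. The ultra-discrete two-dimensional Toda lattice

The discrete 2DTL has the bilinear form
$$\tau_{l+1,m+1,n}\tau_{l,m,n}=(1-\delta\kappa)\,\tau_{l+1,m,n}\tau_{l,m+1,n}+\delta\kappa\,\tau_{l,m,n+1}\tau_{l+1,m+1,n-1}.\tag{2.1}$$
Put $\delta=e^{-r/\varepsilon}$ and $\kappa=e^{-s/\varepsilon}$, with $r+s>0$. For positive solutions, the limit $\rho=\lim_{\varepsilon\to0^+}\varepsilon\log\tau$ satisfies
$$\rho_{l+1,m+1,n}+\rho_{l,m,n}-\rho_{l+1,m,n}-\rho_{l,m+1,n}=\max(0,v_{l,m,n}-r-s),\tag{2.2}$$
where
$$v_{l,m,n}=\Delta'\rho:=\rho_{l+1,m+1,n-1}+\rho_{l,m,n+1}-\rho_{l+1,m,n}-\rho_{l,m+1,n}.$$
Applying $\Delta'$ to (2.2) gives the automaton for $v$ studied in Refs. [2, 7]. Note that $\Delta'$ annihilates affine functions, functions of $n+m$, and functions of $n+l$.

Let $1\le N<M$, and let $B$ be an $N\times M$ matrix. Equation (2.1) is solved by the Casorati determinant [10]
$$\tau=\det\big(f^{(t)}_{l,m,n+t'-1}\big)_{t,t'=1}^N,\qquad f^{(t)}=\sum_{i=1}^MB_{ti}\,p_i^n(1+\delta p_i)^l(1+\kappa/p_i)^{-m}.$$
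We take $p_i=e^{P_i/\varepsilon}$ with $P_1<\dots<P_M$. Let $B=B(\varepsilon)$ have nonnegative maximal minors $B_I$, indexed by $I=\{i_1<\dots<i_N\}$. Suppose that the limits
$$\pi_I=\lim_{\varepsilon\to0^+}\varepsilon\log B_I\in\mathbb R\cup\{-\infty\}$$
exist and are not all $-\infty$. We call such a vector $\pi$ *admissible*; these are tropical Plücker vectors of the positive type studied in Ref. [11].

For $u\in\mathbb R^M$ write $u(I)=\sum_{i\in I}u_i$. The Binet–Cauchy formula expresses $\tau$ as a sum of nonnegative terms, and hence
$$\rho=\max_IF_I,\qquad F_I=\pi_I+w_I+R(I),\qquad w_I=\sum_{t=1}^N(t-1)P_{i_t},\tag{2.3}$$
with
$$R_i=nP_i+l\max(P_i-r,0)+m\sigma_i,\qquad \sigma_i=\min(P_i+s,0).$$
The *Hankel solution* of Ref. [7] is the case $B_{ti}=e^{A_i/\varepsilon}p_i^{t-1}$, for which $\pi_I=A(I)+w_I$. Integer parameters give integer values of $v$, but the proofs do not need this.

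Let $h_g(I)$ be the number of elements of $I$ larger than $g$. Then
$$u(I)=Nu_1+\sum_{g=1}^{M-1}(u_{g+1}-u_g)\,h_g(I).\tag{2.4}$$
Write $I\le J$ if $h_g(I)\le h_g(J)$ for all $g$. Let $I\wedge J$ and $I\vee J$ be the termwise minimum and maximum of the two increasing lists. Their functions $h_g$ are the minimum and maximum of $h_g(I)$ and $h_g(J)$.

The next two lemmas are versions of known facts about valuated matroids [12], totally nonnegative matrices [13] and supermodular functions [14].

**Lemma 2.1.** *Let $\pi$ be admissible.*

*(i) The family $\mathcal B=\{I:\pi_I>-\infty\}$ is the set of bases of a matroid $\mathcal M$. For each $u\in\mathbb R^M$, the maximizers of $\pi_I+u(I)$ are also the bases of a matroid.*

*(ii) Both $\pi$ and $\pi+w$ are supermodular: $\pi_{I\wedge J}+\pi_{I\vee J}\ge\pi_I+\pi_J$, and likewise for $\pi+w$.*

**Proof.** For $i\in I\setminus J$, the Plücker relation $B_IB_J=\sum_{j\in J\setminus I}\pm B_{I-i+j}B_{J-j+i}$ gives an index $j$ with $\pi_I+\pi_J\le\pi_{I-i+j}+\pi_{J-j+i}$. This proves the exchange axiom for both families in (i).

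For (ii), first suppose that all maximal minors are positive. If $g+1<g'$, then
$$B_{S,g,g'}B_{S,g+1,g'+1}=B_{S,g,g+1}B_{S,g',g'+1}+B_{S,g,g'+1}B_{S,g+1,g'}\ge B_{S,g,g'+1}B_{S,g+1,g'}.$$
Join $I\wedge J$ to $I$ and to $J$ by chains $X_\alpha$ and $Y_\beta$ in which each step raises one $h_g$ by one. The two chains involve disjoint sets of indices $g$. The sets $X_\alpha\vee Y_\beta$ therefore form a grid, and the inequality applies to each of its squares. Multiplying gives $B_{I\wedge J}B_{I\vee J}\ge B_IB_J$.

In general, multiply $B$ on the right by the totally positive matrix $(q^{(i-j)^2})$, where $0<q<1$, and let $q\to0$. Finally, $w_{I\wedge J}+w_{I\vee J}=w_I+w_J$. ∎

**Lemma 2.2.** *Let $C$ be supermodular, and let $d_1\le\dots\le d_M$. If $I$ maximizes $C$ and $J$ maximizes $C+d$, then $I\vee J$ maximizes $C+d$. Moreover, $h_g(I)\le h_g(J)$ whenever $d_g<d_{g+1}$.*

**Proof.** We have
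$$C_{I\wedge J}+(C+d)_{I\vee J}\ge C_I+(C+d)_J+\big[d(I\vee J)-d(J)\big].$$
By (2.4), the bracket equals $\sum_g(d_{g+1}-d_g)\max(0,h_g(I)-h_g(J))\ge0$. The maximality of $I$ and $J$ forces the bracket to vanish and $I\vee J$ to be a maximizer. ∎

In particular, $C$ has a largest maximizer, and it cannot decrease when such a $d$ is added.

We now look at a single soliton. The field $v_{l,m,n}$ involves the four points
$$x_0=(l+1,m+1,n-1),\quad x_1=(l,m+1,n),\quad x_2=(l+1,m,n),\quad x_3=(l,m,n+1).$$
The differences $R_i(x_t)-R_i(x_0)$ for $t=1,2,3$ are $a_i$, $b_i$ and $a_i+b_i$, where
$$a_i=\min(P_i,r),\qquad b_i=\max(P_i,-s).$$
Suppose that $\rho=\max(F_I,F_J)$ with $J=I-i+j$ and $i<j$. Put $\Theta=F_J(x_0)-F_I(x_0)$, $a=a_j-a_i$ and $b=b_j-b_i$. Then
$$v=\max\big(0,\min(a,\,b,\,\Theta+a+b,\,-\Theta)\big).\tag{2.5}$$
We call this the line soliton $[i,j]$. Its velocity $dn/dm$ is $c_{ij}=-(\sigma_j-\sigma_i)/(P_j-P_i)$. There are three types:

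- *oblique*, if $P_i<-s<P_j$, so that $-1<c_{ij}<0$;
- *vertical*, if $P_i\ge-s$, so that $c_{ij}=0$;
- *diagonal*, if $P_j\le-s$, so that $c_{ij}=-1$.

We call $[i,j]$ *visible* if $P_i<r$ and $P_j>-s$. Otherwise $ab=0$ and (2.5) vanishes identically.

A *pulse* is a maximal run of consecutive sites with $v>0$ on a row of fixed $l$ and $m$. A visible soliton has exactly one pulse on every row, because $\Theta$ advances by $P_j-P_i<a+b$ per site.

## 3. Resonance and asymptotic solitons in the ultra-discrete 2D Toda lattice

Consider first $N=1$ and $M=3$. The arms are $[1,2]$ and $[2,3]$ as $m\to\infty$, and $[1,3]$ as $m\to-\infty$. If $P_1<-s<P_2<r$, all three are visible and form a Y. If $P_2\le-s<P_3$, the arm $[1,2]$ is invisible. This explains the L-shape found in Ref. [7].

In general, split the indices into
$$L=\{i:P_i<-s\}=\{1,\dots,\mu\},\qquad K=\{\mu+1,\dots,M\},\qquad \nu=M-\mu.$$
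Let $\operatorname{rk}$ be the rank function of $\mathcal M$. The number $|I\cap K|$ ranges over $\mathcal B$ from $k_-=N-\operatorname{rk}L$ to $k_+=\operatorname{rk}K$. For $0\le k\le\nu$, put
$$\beta(k)=\sum_{g\in K,\ P_g<r}\min(g-\mu,\;M-g,\;k,\;\nu-k).\tag{3.1}$$
The term with index $g$ is the difference between the largest and smallest values of $h_g$ on the $k$-subsets of $K$. If $P_{M-1}<r$, then $\beta(k)=k(\nu-k)$.

**Lemma 3.1.** *Let $\mathcal A\subset\mathcal B$ be nonempty and closed under $\wedge$ and $\vee$, and let $v=\Delta'\max_{I\in\mathcal A}F_I$. Then $v\ge0$, and the number of pulses on any row is at most*
$$\sum_{g<M,\ P_g<r}\big(\max_{\mathcal A}h_g-\min_{\mathcal A}h_g\big)\le N(M-N).$$

**Proof.** Write $\rho=\max_{\mathcal A}F_I$, and let $I_t$ be the largest maximizer at $x_t$. The sequences $a_i$ and $b_i$ are nondecreasing, so supermodularity gives
$$\rho(x_0)+\rho(x_3)\ge F_{I_1\wedge I_2}(x_0)+F_{I_1\vee I_2}(x_3)\ge F_{I_1}(x_1)+F_{I_2}(x_2).$$
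Hence $v\ge0$. On the other hand,
$$v=[\rho(x_3)-\rho(x_2)]-[\rho(x_1)-\rho(x_0)]\le a(I_3)-a(I_0).$$
By Lemma 2.2, $I_0\le I_3$. So by (2.4), at a site with $v>0$ some $h_g$ with $P_g<r$ increases strictly from $I_0$ to $I_3$.

If $n'\ge n+2$, the difference between $R_i$ at the point $x_0$ of the site $n'$ and $R_i$ at the point $x_3$ of the site $n$ is nondecreasing in $i$. Hence $I_3(n)\le I_0(n')$. Choosing one site in each pulse produces an increasing chain in $\mathcal A$, and the bound follows. ∎

**Definition 3.2.** *For $i<j$, let $X^+=\{i+1,\dots,j-1\}$, and let $X^-$ be the complement of $\{i,\dots,j\}$. We call $[i,j]$ a $(\pm)$-pair if*
$$\operatorname{rk}(X^\pm+i)=\operatorname{rk}(X^\pm+j)=\operatorname{rk}(X^\pm+i+j)=\operatorname{rk}X^\pm+1.$$
*We denote by $\mathcal B^\pm_c$ the set of bases that maximize $\pm(cP(I)+\sigma(I))$.*

These are the rank conditions that label the asymptotic solitons of the KP equation [5]. Each $\mathcal B_c^\pm$ is closed under $\wedge$ and $\vee$, because $\mathcal B$ is closed and $u(I\wedge J)+u(I\vee J)=u(I)+u(J)$ for every $u$.

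We use the greedy description of optimal bases [15]. For weights $\omega_i$, the bases of largest weight are obtained by choosing, independently for each value $t$, a basis of the minor $(\mathcal M|\{\omega\ge t\})/\{\omega>t\}$.

**Theorem 3.3.** *Let $\rho$ be given by (2.3), with $\pi$ admissible. Fix $l$ and a sign. For all sufficiently large $\pm m$ and all $n$,*
$$v=\sum_cv_c^\pm+v_0^\pm,\qquad v^\pm_c=\Delta'\max_{I\in\mathcal B_c^\pm}F_I,\tag{3.2}$$
*where the sum runs over the distinct velocities of the oblique $(\pm)$-pairs. Moreover:*

*(i) Each $v_c^\pm$ is supported within a bounded distance of the line $n=cm$. If $[i,j]$ is the only oblique $(\pm)$-pair with velocity $c$, then $v_c^\pm$ is the line soliton $[i,j]$.*

*(ii) The vertical packet $v_0^\pm$ is nonnegative and independent of $m$. It has at most $\beta(k_\pm)$ pulses, and*
$$\sum_nv_0^\pm=\sum_{\text{vertical }(\pm)\text{-pairs}}(a_j-a_i).\tag{3.3}$$

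*(iii) If no $P_i$ equals $-s$, the number of oblique pairs is $k_+-k_-$ for both signs.*

**Proof.** We take the upper sign. For the lower sign all weights are negated, and $X^-$ replaces $X^+$.

*Localization.* Put $G_I(c)=cP(I)+\sigma(I)$ and $G=\max_{\mathcal B}G_I$. At fixed $l$, we have $F_I=mG_I(n/m)+\text{const}$. The weights $\omega_i=cP_i+\sigma_i$ are distinct for all but finitely many $c$. Thus $\mathcal B_c^+$ has more than one element only at finitely many values $c_1<\dots<c_q$. On the complementary intervals it consists of single bases $I_0,\dots,I_q$.

The function $G-G_I$ is nonnegative and piecewise linear. It is therefore at least $\eta\min(1,\operatorname{dist}(c,Z_I))$ for some $\eta>0$, where $Z_I$ is its zero set. So for large $m$, the term $F_I$ can be maximal only when $n$ is within a bounded distance of $mZ_I$.

It follows that $\rho$ equals $\rho_t:=\max_{\mathcal B^+_{c_t}}F_I$ near $n=c_tm$, and equals $F_{I_t}$ between that zone and the next. The bases $I_{t-1}$ and $I_t$ are the unique minimizer and maximizer of $P(I)$ on $\mathcal B_{c_t}^+$. Hence $\rho_t$ equals $F_{I_{t-1}}$ to the left of its zone and $F_{I_t}$ to the right. Therefore
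$$\rho=F_{I_0}+\sum_{t=1}^q(\rho_t-F_{I_{t-1}})$$
exactly. Using this at times $l$ and $l+1$ gives $v=\sum_t\Delta'\rho_t$, and each term is supported in its zone.

*The individual terms.* The weights $\omega_i$ are values of a concave function of $P$, with slope $c+1$ to the left of $-s$ and slope $c$ to the right. For $c<-1$ or $c>0$ they are distinct, so nothing is contributed.

For $c=-1$, ties occur only among the indices with $P_i\le-s$. For these indices $R_i=(n+m)P_i+ms$. The corresponding maximum is an affine function plus a function of $n+m$, and $\Delta'$ annihilates it.

For $-1<c<0$, each weight is taken at most twice. It is taken twice only by an oblique $[i,j]$ with $c_{ij}=c$, and then the indices of larger weight form $X^+$. The minor on $\{i,j\}$ has two bases exactly when $[i,j]$ is a $(+)$-pair. This proves (3.2) and (i).

*The packet.* For $c=0$, the only ties are among the indices in $K$. The bases in $\mathcal B_0^+$ consist of a fixed subset of $L$ and an arbitrary basis of $\mathcal M|K$, which has rank $k_+$. (For the lower sign the minor is $\mathcal M/L$, of rank $k_-$.) They all have the same $\sigma(I)$, so $v_0^+$ does not depend on $m$. Lemma 3.1 gives the nonnegativity and the bound $\beta(k_+)$.

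Let $\rho^0=\max_{\mathcal B_0^+}F_I$ and $\psi(n)=\rho^0_{l,m,n}-\rho^0_{l+1,m,n-1}$. Then $v_0^+=\psi(n+1)-\psi(n)$. Hence $\sum_nv_0^+=a(J_{\max})-a(J_{\min})$, where $J_{\max}$ and $J_{\min}$ are the bases of the minor with the largest and smallest $P(J)$.

Give the minor the weights $cP_i-P_i^2$, and let $c$ run through $\mathbb R$. The optimal basis moves from $J_{\min}$ to $J_{\max}$. Two indices $i<j$ tie exactly once, and the indices of larger weight then form $X^+$. So $i$ is exchanged for $j$ exactly when $[i,j]$ is a $(+)$-pair. This proves (3.3).

*The count.* Suppose that no $P_i$ equals $-s$. For $c$ slightly above $-1$, every index in $L$ outweighs every index in $K$, so the optimal basis has $k_-$ elements in $K$. For $c$ slightly below $0$ the reverse holds, and it has $k_+$. In between, each oblique pair moves one element from $L$ to $K$. ∎

We now apply the theorem to the Hankel solution. Following Ref. [7], we count a nonzero packet as one soliton.

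**Corollary 3.4.** *For the Hankel solution, the $(+)$-pairs are $[i,i+N]$ and the $(-)$-pairs are $[i,i+M-N]$. Each oblique pair gives a separate soliton (2.5), with*
$$\Theta=A_j-A_i+R_j(x_0)-R_i(x_0)+\begin{cases}2\sum_{i<t<j}(P_j-P_t),&m\to\infty,\\ 2(i-1)(P_j-P_i),&m\to-\infty.\end{cases}$$
*If no $P_i$ equals $-s$, there are $\min(N,M-N,\mu,\nu)$ oblique solitons at each end. A packet is nonzero if and only if some vertical pair at that end has $P_i<r$.*

*Put $N'=\min(N,M-N)$, $N''=\max(N,M-N)$ and $P_0=-\infty$. The solution is an $(M-N,N)$-soliton if and only if*
$$P_{N''-1}<-s<P_{N'+1}\qquad\text{and}\qquad P_{N''}<r.\tag{3.4}$$
*This is impossible when $|M-2N|\ge2$.*

**Proof.** Every $N$-subset is a basis, so the rank conditions say that $|X^\pm|=N-1$. For oblique pairs, $-1/c_{ij}=1+(P_j+s)/(-s-P_i)$. This increases strictly when $i$ and $j$ both increase, so the velocities at each end are distinct. The two competing bases are $X^\pm+i$ and $X^\pm+j$, which gives $\Theta$. The number of oblique solitons and the criterion for a nonzero packet follow from (iii) and (3.3).

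There are $M-N$ pairs as $m\to\infty$. They give $M-N$ solitons exactly when none is diagonal, at most one is vertical, and that one is visible. These conditions read $P_{N+1}>-s$, $P_{M-N-1}<-s$ and $P_{M-N}<r$. At the other end, $N$ and $M-N$ are interchanged. Together the conditions give (3.4), which forces $N''-1<N'+1$. ∎

Thus the pairs predicted in Ref. [7] are correct, but they do not all survive as solitons. The diagonal pairs are lost, and the vertical pairs merge into a packet that retains the sum (3.3). All the ultra-discrete examples in Ref. [7] have $|M-2N|\le1$.

## 4. Web structure in the ultra-discrete 2D Toda lattice

We next describe the interior of the web when its vertices are far apart. From now on we assume that no $P_i$ equals $-s$. The time $l$ is fixed, and its contribution is absorbed into $\pi$ by rescaling the columns of $B$.

As in Ref. [6], we use a contour plot. For $z=(n,m)\in\mathbb R^2$, let $\mathcal B(z)$ be the set of maximizers of
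$$f_I(z)=\pi_I+nP(I)+m\sigma(I).$$
By Lemma 2.1, if $\mathcal B(z)$ has several elements, two of them differ by a single exchange and so have different gradients. Hence $\Gamma=\{z:|\mathcal B(z)|>1\}$ is the corner locus of $\max_If_I$. It is a polygonal graph, and $\mathcal B(z)$ is constant on each open edge.

**Definition 4.1.** *We call $\pi$ simple if each edge of $\Gamma$ has exactly two maximizers. They then differ by one exchange $[i,j]$. The web $W$ is the union of the closed edges whose exchange is visible. A hole is a bounded component of $\mathbb R^2\setminus W$, and $H$ denotes the number of holes.*

Simplicity is generic. Three distinct $0/1$ vectors are affinely independent, so three maximizers along an edge impose a nontrivial linear relation on their coefficients. Therefore $\pi_I+u(I)$ is simple for all $u$ outside finitely many hyperplanes.

If $\pi$ is admissible, so is $\lambda\pi$ for $\lambda>0$, as one sees by using $B(\varepsilon/\lambda)$. The next lemma relates $W$ to the automaton.

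**Lemma 4.2.** *Let $\pi$ be simple. Consider solutions (2.3) for which $F_I(l,0,0)=\lambda\pi_I+O(1)$ as $\lambda\to\infty$. For large $\lambda$, outside discs of bounded radius about the vertices of $\lambda\Gamma$, the field $v$ is exactly the soliton (2.5) near each edge of $\lambda W$ and is zero elsewhere.*

**Proof.** Let $C_I=\{z:I\in\mathcal B(z)\}$. As in Theorem 3.3, we have $\max_Jf_J-f_I\ge\eta\min(1,\operatorname{dist}(z,C_I))$. So $F_I$ can be maximal at one of $x_0,\dots,x_3$ only if the site is within a bounded distance of $\lambda C_I$.

For large $\lambda$, a site within a bounded distance of two closed cells of the dilated subdivision is within a bounded distance of their intersection. Away from the vertices, the competing terms are therefore the single maximizer of a region or the two maximizers of an edge. ∎

The holes that we count are thus those whose size grows with $\lambda$. Gaps of bounded width between overlapping solitons are not counted.

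Put $y=n+m$, so that diagonal lines have constant $y$.

**Theorem 4.3.** *Let $\pi$ be admissible and simple.*

*(i) The oblique edges form $k_+-k_-$ curves $y=\gamma_k(n)$, with $k_-<k\le k_+$, which we call threads. Each $\gamma_k$ is a decreasing piecewise linear bijection of $\mathbb R$. We have $\gamma_k\le\gamma_{k+1}$, with equality at only finitely many points.*

*(ii) For $k_-\le k\le k_+$, let $\Sigma_k=\{\gamma_k(n)<y<\gamma_{k+1}(n)\}$, where $\gamma_{k_-}=-\infty$ and $\gamma_{k_++1}=\infty$. The rest of $W$ consists of vertical rungs, each of which crosses one strip $\Sigma_k$ completely.*

*(iii) Let $z_k$ be the number of rungs of $W$ in $\Sigma_k$ plus the number of solutions of $\gamma_k(n)=\gamma_{k+1}(n)$. Then*
$$H=\sum_{k_-<k<k_+}\max(0,z_k-1).\tag{4.1}$$

**Proof.** Add $ns$ to each weight $nP_i+m\sigma_i$, which does not change the maximizers. With $Q_i=P_i+s$, the weights become $Q_iy$ on $L$ and $Q_in$ on $K$. Here $Q_i<0$ on $L$ and $Q_i>0$ on $K$.

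Let $z'\ne z$ satisfy $n'\ge n$ and $y'\ge y$. The change of weights from $z$ to $z'$ is nondecreasing in $i$, and it increases strictly from $L$ to $K$. Lemma 2.2 gives
$$|I\cap K|\le|J\cap K|\qquad\text{for all }I\in\mathcal B(z),\ J\in\mathcal B(z').\tag{4.2}$$

Let $\Gamma_k$ be the set of points that have one maximizer with $|I\cap K|<k$ and another with $|I\cap K|\ge k$. By (4.2), no two distinct points of $\Gamma_k$ are comparable in the coordinates $(n,y)$.

Consider a line on which $n$ or $y$ is constant. By the greedy description, the maximizers have $k_-$ elements in $K$ far out at one end, and $k_+$ far out at the other. The two conditions defining $\Gamma_k$ are closed and cover the line, so the line meets $\Gamma_k$. Hence $\Gamma_k$ is the graph of a decreasing bijection $\gamma_k$. It is piecewise linear because it lies in $\Gamma$.

By (4.2), $\gamma_k\le\gamma_{k+1}$, and all maximizers in $\Sigma_k$ have exactly $k$ elements in $K$. An edge lies on a thread exactly when its exchange is oblique, and it then lies on only one. So threads can meet only at vertices. This proves (i).

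For $z\in\Sigma_k$, all bases of the matroid $\mathcal B(z)$ have the same number of elements in $K$. It is therefore a direct sum, $\mathcal B(z)=\mathcal B_L\times\mathcal B_K$. At a nearby point $z+(\Delta n,\Delta y)$, the maximizers are found by maximizing $\Delta y\,Q$ on $\mathcal B_L$ and $\Delta n\,Q$ on $\mathcal B_K$ separately. Consequently:

- near $z$, the graph $\Gamma$ consists of a diagonal line if $|\mathcal B_L|>1$ and a vertical line if $|\mathcal B_K|>1$;
- $\mathcal B_K$ is constant along each vertical segment in $\Sigma_k$.

Diagonal edges are invisible. A vertical edge continues across the whole strip with the same exchange. This proves (ii).

Finally, the components of $\Sigma_k\setminus W$ correspond to the intervals into which the $z_k$ rungs and contact points divide the $n$-axis. In the two outer strips every component is unbounded. In the other strips a component is bounded exactly when its interval is. ∎

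By Lemma 4.2, the rungs of the two outer strips are the pulses of the packets $v_0^\pm$. The following theorem bounds the number of holes and shows that Theorem 3.3(ii) is sharp.

**Theorem 4.4.** *Let $\pi$ be admissible and simple, and suppose that no two threads meet. Then $\Sigma_k$ contains at most $\beta(k)$ rungs of $W$, and*
$$H\le\sum_{\max(0,N-\mu)<k<\min(N,\nu)}\max(0,\beta(k)-1).\tag{4.3}$$
*For every choice of $N$, $P_i$, $r$ and $s$, there is such a $\pi$, with all coordinates finite, for which every strip has exactly $\beta(k)$ rungs and equality holds in (4.3).*

**Proof.** Each strip is connected. When a vertical edge is crossed from left to right, an element $j$ of $I\cap K$ is replaced by a larger element. No $h_g$ decreases, and $h_j$ increases. The edge is visible only if $P_j<r$. So there are at most $\beta(k)$ rungs, by (3.1), and (4.3) follows from (4.1).

For sharpness, take $0<\theta_1<\dots<\theta_{M-1}<1$ and put
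$$\pi_I=u(I)+w_I,\qquad u_{g+1}-u_g=-\theta_g(P_{g+1}-P_g).$$
This vector is admissible, with $B_{ti}=e^{u_i/\varepsilon}p_i^{t-1}$. It is simple for generic $\theta_g$.

Suppose that two threads meet. At that point there are maximizers $I$ and $J$ with $|J\cap L|=d$ and $|I\cap L|\ge d+2$. Merge $I$ and $J$ into one nondecreasing list, and let $I'$ and $J'$ consist of its odd-numbered and even-numbered entries. The terms linear in the indices have the same sum for $(I',J')$ as for $(I,J)$.

Both $w_I+w_J$ and $w_{I'}+w_{J'}$ assign the multipliers $0,0,1,1,\dots,N-1,N-1$ to the same $2N$ values of $P$. The second assignment is sorted. The first is not: it gives $d+1$ to an element of $L$ and $d$ to an element of $K$. The rearrangement inequality yields $w_{I'}+w_{J'}>w_I+w_J$, which contradicts maximality. So the threads are disjoint.

In $\Sigma_k$, put $d=N-k$. The elements $j_1<\dots<j_k$ of $I\cap K$ maximize
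$$\sum_{t=1}^k\big[u_{j_t}+(n+d+t-1)P_{j_t}\big],\qquad \mu+t\le j_t\le M-k+t.$$
Moving $j_t$ from $g$ to $g+1$ changes its term by $(n+d+t-1-\theta_g)(P_{g+1}-P_g)$.

Maximize the terms separately. As $n$ increases, $j_t$ runs through its whole range one step at a time, at the points $n=\theta_g-(d+t-1)$. It finishes before $j_{t-1}$ starts. The separate maximizers are therefore increasing in $t$, and so they solve the constrained problem.

Each $h_g$ with $g\in K$ thus runs through its full range by exchanges $[g,g+1]$, all at distinct values of $n$. Exactly $\beta(k)$ of these exchanges are visible. ∎

The dilations $\lambda\pi$ of this example come from a small change in the Hankel determinant: the shift between successive rows is $\lambda$ sites instead of one.

If $M=2N$, $\mu=N$ and $P_{M-1}<r$, the maximum in (4.3) is
$$\tfrac16(N-1)(N-2)(N+3).$$
This is cubic in $N$, whereas the fully resonant KP web has $(N-1)^2$ holes [4].

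## 5. Web structure of the fully resonant solutions

Consider the Hankel solution with well-separated phases,
$$A_i+l\max(P_i-r,0)=\lambda u_i+O(1),\qquad\lambda\to\infty.$$
Lemma 4.2 applies with $\pi_I=u(I)$. Here $k_-=\max(0,N-\mu)$ and $k_+=\min(N,\nu)$.

We take $u$ generic in the following sense: $\pi$ is simple, no four of the functions $u_i+nP_i+m\sigma_i$ agree at a point, and no three of the lines
$$\ell_j(n)=u_j+nP_j,\qquad j\in K,$$
are concurrent. This excludes only finitely many hyperplanes.

Let $\chi_k$ be the number of crossings of two lines $\ell_i,\ell_j$, with $i<j$ and $P_i<r$, that have exactly $k-1$ lines above them. In particular, $\chi_0=\chi_\nu=0$.

**Theorem 5.1.** *The threads of the Hankel web are disjoint, and $\Sigma_k$ contains exactly $\chi_k$ rungs. Hence there are $\chi_{k_\pm}$ separate vertical solitons as $m\to\pm\infty$, and*
$$H=\sum_{k_-<k<k_+}\max(0,\chi_k-1).$$
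*In particular:*

*(i) Suppose that $\mu\ge N\ge\nu$, and that the number $\nu_1$ of indices with $P_j\ge r$ is less than $\nu$. Then, for all generic $u$,*
$$H=\binom{\nu-1}2-\binom{\nu_1}2.$$

*(ii) Suppose that $\mu,\nu\ge N$ and $P_{M-1}<r$. Then*
$$\binom{N-1}2\le H\le(N-1)(\nu-1)-\binom N2,$$
*and both bounds are attained.*

*(iii) Suppose that $\nu>N$ and $P_{M-1}<r$. Then the number of vertical solitons as $m\to\infty$ is one less than the number of $N$-subsets of $\{(P_j,u_j):j\in K\}$ that can be cut off from above by a line.*

**Proof.** A maximizer selects the $N$ largest of the functions $u_i+nP_i+m\sigma_i$. Where two threads meet, two maximizers differ in at least four indices. The four corresponding functions would agree there, which is excluded.

In $\Sigma_k$, the set $I\cap K$ consists of the $k$ highest lines $\ell_j$. So vertical edges occur exactly where the $k$th and $(k+1)$th highest lines cross. This gives the number of rungs, and (4.1) gives $H$.

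(i) The sum runs over $1\le k\le\nu-1$, and $\sum_k\chi_k=\binom\nu2-\binom{\nu_1}2$. The line of smallest slope has $P<r$ and passes from the top position to the bottom. Hence every $\chi_k\ge1$, and we subtract $\nu-1$.

(ii) All crossings are counted and every $\chi_k\ge1$, so $H=\sum_{k<N}\chi_k-(N-1)$. We use a counting argument from the theory of $k$-sets; see Ref. [16].

Consider the line with the $j$th smallest slope. The number of lines of smaller slope above it starts at $j-1$ and drops by one whenever it crosses one of them. Just before such a crossing that is counted in $\chi_1,\dots,\chi_t$, this number is at most $t$. Therefore
$$\sum_{k\le t}\chi_k\le\sum_{j=1}^\nu\min(j-1,t)=\sum_{k\le t}(\nu-k).$$
Applying the same bound to the reflected arrangement gives $\sum_{k>t}\chi_k\le\sum_{t<k<\nu}k$. Since the total is $\binom\nu2$, we get $\sum_{k\le t}\chi_k\ge\sum_{k\le t}k$. Now set $t=N-1$.

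The choices $u_j=-P_j^2$ and $u_j=P_j^2$ on $K$ give $\chi_k=\nu-k$ and $\chi_k=k$, respectively. These values persist under a small generic perturbation, so both bounds are attained.

(iii) The subsets in question are the sets of $N$ highest lines at the various values of $n$. This set changes at $\chi_N$ values of $n$. It never repeats, because the sum of its indices increases at each change. ∎

For example, $H=0$ when $(N,M)=(2,4)$. An inner strip exists only if $\mu=2$. The side $[1,2]$ of the usual quadrilateral hole is then invisible.

By part (iii), maximizing the number of vertical solitons is the planar $k$-set problem. Tóth [17] proved that for $\nu\ge2N$ there are $\nu$ points in the plane with $\nu e^{\Omega(\sqrt{\log N})}$ subsets of size $N$ cut off by lines. After a reflection, at least half of these are cut off from above. A small perturbation and an affine change of the abscissa make the $P_j$ distinct integers larger than $-s$, and we then choose $r>P_M$.

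Taking $\mu=N$ and $\nu=2N$, we obtain Hankel solutions with
$$M\,e^{\Omega(\sqrt{\log M})}$$
separate solitons as $m\to\infty$. So counting the vertical lines separately does not restore the conjecture. In the other direction, any upper bound for $k$-sets applies in this regime, for instance Dey's bound $O(\nu N^{1/3})$ [18].

## 6. Conclusions

We have obtained the exact far field of the totally nonnegative determinant solutions of the ultra-discrete 2DTL. When no $P_i$ equals $-s$, the numbers of oblique pairs at the two ends agree. The imbalance present in the discrete equation is carried by invisible diagonal solitons and by the vertical packets. The count conjectured in Ref. [7] holds precisely under condition (3.4).

For well-separated vertices the web is a ladder, and (4.1) gives its number of holes. The bounds of Theorem 4.4 are sharp for all values of $r$ and $s$.

Some cases are not covered. We assumed that the $P_i$ are distinct, and in Sections 4 and 5 that none equals $-s$. Formula (4.1) allows threads to meet, but we have not determined the largest number of holes in that case. Finally, the results concern determinant solutions. The automaton has many others, since every $l$-independent $\rho$ with $\Delta'\rho\le r+s$ solves (2.2).
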